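\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0ex,itemsep=0ex,parsep=0ex}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\pw}{pw}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{\bf Countable Graphs with Finite Path-width:\\ A Short Proof and the Optimal Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a countable graph with at most $d$ vertices of infinite degree and no $k$ disjoint rays, whose finite subgraphs have path-width at most $c$. Huynh, Illingworth, Karol, Lehner, Liu, Pach and Wood proved that its path-width is at most $2c+(3k-2)(2c+1)+d$. We give a one-page proof that uses only Menger's Theorem and K\H{o}nig's Lemma, and yields the smaller bound $c+2(k-1)+d$. A separate refinement gives $c+(k-1)+d$, which is optimal whenever $c\geq 1$.
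\end{abstract}

\section{Introduction}

The path-width of an infinite graph\footnote{Graphs are simple and countable throughout. A \emph{ray} is a 1-way infinite path, and `disjoint' means pairwise vertex-disjoint. A graph with no vertex of infinite degree is \emph{locally finite}.} is not determined by its finite subgraphs. This note gives a short proof of the theorem that identifies the remaining obstructions to finite path-width, and finds the best possible bound in that theorem.

A \emph{path-decomposition} of a graph $G$ is a finite or infinite sequence $(B_1,B_2,\dots)$ of \emph{bags} $B_t\subseteq V(G)$ in which:
\begin{itemize}
\item the bags containing any given vertex form a non-empty interval, and
\item the two ends of any given edge lie in a common bag.
\end{itemize}
Its \emph{width} is $\sup_t|B_t|-1$, and the least possible width is the \emph{path-width} $\pw(G)$. A finite sequence can be padded with empty bags, so insisting on infinite sequences gives the same parameter.

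\subsection{Characterisation}

Huynh, Illingworth, Karol, Lehner, Liu, Pach and Wood~\cite{HIKLLPW} observed that the path-width of a graph bounds its number of vertices of infinite degree, its number of disjoint rays, and the path-width of its finite subgraphs. Their main theorem is a converse.

\begin{thm}[{\cite[Theorem~1]{HIKLLPW}}]\label{thm:original}
Let $c,d\geq 0$ and $k\geq 1$ be integers, and let $G$ be a graph with:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item at most $d$ vertices of infinite degree,
\item no $k$ disjoint rays, and
\item no finite subgraph of path-width greater than $c$.
\end{enumerate}
Then $\pw(G)\leq 2c+(3k-2)(2c+1)+d$.
\end{thm}

The proof in \cite{HIKLLPW} has three stages. A compactness theorem of Chudnovsky, Nguyen, Scott and Seymour~\cite{CNSS} provides a decomposition indexed by a linear order. A theorem of Nguyen, Scott and Seymour~\cite{NSS} replaces this order by a well-order. An argument in eight claims then locates the rays in the well-order and extracts a path-decomposition.

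We need none of these stages. Instead, we cut the graph into finite pieces along separators of size less than $k$, decompose each piece on its own, and concatenate the results. This proves the following statement, which implies Theorem~\ref{thm:original} since $2(k-1)<3k-2$.

\begin{thm}\label{thm:short}
Under the hypotheses of Theorem~\ref{thm:original}, $\pw(G)\leq c+2(k-1)+d$.
\end{thm}

Section~\ref{sec:short} contains the entire proof. Its ingredients are classical, and the contribution is the observation that they suffice. The separators (Lemma~\ref{lem:cut}) are essentially due to Halin~\cite{Halin}, who also derived them from Menger's Theorem; see Carmesin, Lehner and M\"oller~\cite[Theorem~A.1]{CLM} for a modern account. Adding a separator to all bags and concatenating (Lemma~\ref{lem:glue}) is a standard device, used for example in \cite{NSS}. We prove both lemmas in full. Vertices of infinite degree are handled as in \cite{HIKLLPW}.

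\subsection{Optimality}

With some extra work, the same method gives the exact bound.

\begin{thm}\label{thm:optimal}
Under the hypotheses of Theorem~\ref{thm:original}, $\pw(G)\leq c+(k-1)+d$. For all $c,k\geq 1$ and $d\geq 0$, some graph satisfying these hypotheses attains this bound.
\end{thm}

Theorem~\ref{thm:optimal} is proved in Section~\ref{sec:optimal}, which is not needed for Theorems~\ref{thm:original} and~\ref{thm:short}.

\section{Finite Path-width: Proof of Theorems~\ref{thm:original} and~\ref{thm:short}}
\label{sec:short}

This section relies on two textbook results. An \emph{$A$--$B$ path} is a path that meets $A$ exactly in its first vertex and $B$ exactly in its last.
\begin{itemize}
\item \emph{Menger's Theorem} \cite[Theorem~3.3.1]{Diestel}. If a finite graph has no $k$ disjoint $A$--$B$ paths, then some set of at most $k-1$ vertices meets every $A$--$B$ path.
\item \emph{K\H{o}nig's Lemma} \cite[Lemma~8.1.2]{Diestel}. Given non-empty finite sets $L_1,L_2,\dots$ and maps $f_n\colon L_{n+1}\to L_n$, there are elements $x_n\in L_n$ with $f_n(x_{n+1})=x_n$ for all $n$.
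\end{itemize}

The \emph{boundary} $\partial X$ of a set $X\subseteq V(G)$ consists of the vertices in $X$ that have a neighbour outside $X$.

\begin{lem}[Halin]\label{lem:cut}
In a locally finite graph $G$ with no $k$ disjoint rays, every finite set $A\subseteq V(G)$ is contained in a finite set $X\subseteq V(G)$ with $|\partial X|\leq k-1$.
\end{lem}

\begin{proof}
For $n\geq 1$, let $V_n$ be the finite set of vertices at distance at most $n$ from $A$, and let $D_n$ be the set of those at distance exactly $n$. A path starting in $A$ cannot leave $V_n$ before meeting $D_n$, so all $A$--$D_n$ paths lie in $G[V_n]$. Let $L_n$ be the finite set of $k$-tuples of disjoint $A$--$D_n$ paths. Stopping each path at its first vertex in $D_n$ defines a map $L_{n+1}\to L_n$. If no $L_n$ is empty, then K\H{o}nig's Lemma gives a tuple from each $L_n$, each extending the previous one. Their union consists of $k$ disjoint rays, a contradiction.

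So some $L_n$ is empty. By Menger's Theorem in $G[V_n]$, a set $S\subseteq V_n$ of at most $k-1$ vertices meets every $A$--$D_n$ path. Let $X$ consist of $S$ and the vertices of all components of $G-S$ that meet $A$. These components avoid $D_n$, so $A\subseteq X\subseteq V_n$. Moreover, $\partial X\subseteq S$.
\end{proof}

An \emph{exhaustion} of $G$ is an infinite sequence of finite sets, each contained in the next, whose union is $V(G)$. For finite sets $X\subseteq Y\subseteq V(G)$, the \emph{piece} between $X$ and $Y$ is the finite graph $G[\partial X\cup(Y\setminus X)]$. It contains $\partial Y$, since $X\cap\partial Y\subseteq\partial X$. An \emph{$(X,Y)$-decomposition} is a finite path-decomposition of this piece whose first bag contains $\partial X$ and whose last bag contains $\partial Y$.

\begin{lem}\label{lem:glue}
Let $(X_0,X_1,\dots)$ be an exhaustion of a locally finite graph $G$ with $X_0=\emptyset$, and let $\mathcal B_i$ be an $(X_{i-1},X_i)$-decomposition for each $i\geq 1$. Then the concatenation $\mathcal B_1\mathcal B_2\cdots$ is a path-decomposition of $G$.
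\end{lem}

\begin{proof}
Given an edge, let $X_i$ be the first set that contains both its ends. If one end is in $X_{i-1}$, then that end is in $\partial X_{i-1}$. So the edge lies in the piece between $X_{i-1}$ and $X_i$, and hence in a bag of $\mathcal B_i$.

Given a vertex $v$, let $X_a$ be the first set that contains $v$, and let $X_b$ be the first that contains $v$ and all its neighbours. Then $v\in\partial X_i$ exactly when $a\leq i<b$. So $v$ appears in $\mathcal B_a,\dots,\mathcal B_b$ and nowhere else, and for $a\leq i<b$ it is in both the last bag of $\mathcal B_i$ and the first bag of $\mathcal B_{i+1}$. Hence the bags containing $v$ form a non-empty interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}, and hence of Theorem~\ref{thm:original}]
The vertices of infinite degree can be deleted now and added to every bag at the end, which raises the width by at most $d$. So assume that $d=0$. By (iii), we may also assume that $G$ is infinite, say $V(G)=\{v_1,v_2,\dots\}$.

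Let $X_0:=\emptyset$. For $i=1,2,\dots$, use Lemma~\ref{lem:cut} to choose a finite set $X_i\supseteq X_{i-1}\cup\{v_i\}$ with $|\partial X_i|\leq k-1$. By (iii), the piece between $X_{i-1}$ and $X_i$ has a finite path-decomposition of width at most $c$. Adding $\partial X_{i-1}\cup\partial X_i$ to every bag gives an $(X_{i-1},X_i)$-decomposition of width at most $c+2(k-1)$. By Lemma~\ref{lem:glue}, $\pw(G)\leq c+2(k-1)$.
\end{proof}

\section{Optimal Bound: Proof of Theorem~\ref{thm:optimal}}
\label{sec:optimal}

The proof above adds two boundaries to each bag, and this section saves the cost of one of them. We use three standard facts: the bags that meet a connected subgraph form an interval; finitely many pairwise intersecting intervals have a common point (the Helly property); and every infinite connected locally finite graph contains a ray (by K\H{o}nig's Lemma).

Fix $c$. An exhaustion $(X_1,X_2,\dots)$ is \emph{$r$-good} if, for each $i\geq 1$, we have $|\partial X_i|\leq r$ and there is an $(X_i,X_{i+1})$-decomposition of width at most $c+r$.

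\begin{lem}\label{lem:oneend}
Let $G$ be a connected locally finite graph that satisfies \textnormal{(iii)} and has no $r+1$ disjoint rays. If $G-A$ has exactly one infinite component for every finite $A\subseteq V(G)$, then $G$ has an $r$-good exhaustion.
\end{lem}

\begin{proof}
Write $V(G)=\{v_1,v_2,\dots\}$. We first construct an exhaustion $(Y_1,Y_2,\dots)$ and disjoint non-empty finite connected subgraphs $C_1,C_2,\dots$ with $|\partial Y_i|\leq r$ and $\partial Y_i\subseteq V(C_i)$. At step $i$, let $A:=\{v_i\}\cup\bigcup_{j<i}(Y_j\cup V(C_j))$, and let $K$ be the infinite component of $G-A$. Since $G$ is connected and locally finite, $G-A$ has finitely many components, so only finitely many vertices of $G$ lie outside $K$. By Lemma~\ref{lem:cut}, these vertices and all their neighbours lie in a finite set $Y_i$ with $|\partial Y_i|\leq r$. Then $A\subseteq Y_i$ and $\partial Y_i\subseteq V(K)$. Let $C_i$ be a non-empty finite connected subgraph of $K$ containing $\partial Y_i$.

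Call an index $i$ \emph{bad} if there is no $j>i$ with a $(Y_i,Y_j)$-decomposition of width at most $c+r$. Suppose that $J$ is a set of $c+2$ bad indices. Let $(B_1,\dots,B_n)$ be a path-decomposition of $G[\bigcup_{i\in J}(Y_i\cup V(C_i))]$ of width at most $c$. No bag meets all $c+2$ subgraphs $C_i$ with $i\in J$. So by the Helly property, there are $i<j$ in $J$ such that no bag meets both $C_i$ and $C_j$. After reversing the decomposition if necessary, there is an index $t$ with $1\leq t<n$ such that $C_i$ meets only bags among $B_1,\dots,B_t$, and $C_j$ meets only bags among $B_{t+1},\dots,B_n$. Add $\partial Y_i$ to the first $t$ bags and $\partial Y_j$ to the others, and restrict all bags to $\partial Y_i\cup(Y_j\setminus Y_i)$. The result is a $(Y_i,Y_j)$-decomposition of width at most $c+r$, although $i$ is bad.

Hence there are at most $c+1$ bad indices. Start at an index greater than all of them, and repeatedly pass from $i$ to an index $j>i$ witnessing that $i$ is not bad. The corresponding subsequence of $(Y_1,Y_2,\dots)$ is an $r$-good exhaustion.
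\end{proof}

It remains to combine several such exhaustions. We advance one at a time, as is done for a disjoint union of rays in \cite[Section~3]{HIKLLPW}. The lower bound adapts an argument from the same section.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
For the upper bound, we may again assume that $d=0$. By (ii), $G-F$ has at most $k-1$ infinite components for each finite $F\subseteq V(G)$. Choose $F$ to maximise their number, and call them $H_1,\dots,H_m$. Let $H_0$ be the union of the finite components of $G-F$. Let $r_j$ be the maximum number of disjoint rays in $H_j$, so $r_0=0$ and $r_0+\dots+r_m\leq k-1$.

Each $H_j$ has an $r_j$-good exhaustion, with boundaries taken in $H_j$. For $j=0$, add one component at a time, keeping the sequence constant if the components run out. For $j\geq 1$, deleting a finite set from $H_j$ leaves at least one infinite component since $H_j$ contains a ray, and at most one by the choice of $F$. So Lemma~\ref{lem:oneend} applies. By discarding initial terms, we may assume that the first term of the exhaustion of each $H_j$ contains all neighbours of $F$ in $H_j$.

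Let $X_0:=\emptyset$, and let $X_1$ be the union of $F$ and the first terms of these $m+1$ exhaustions. Obtain $X_2,X_3,\dots$ by taking the exhaustions in cyclic order, each time replacing the current term of one of them by its next term. This defines an exhaustion of $G$. For $i\geq 1$, all neighbours of $F$ lie in $X_i$, so $\partial X_i$ is the union of the boundaries of the current terms. Thus $\partial X_i$ avoids $F$ and has at most $r_j$ vertices in each $H_j$.

Adding $\partial X_1$ to every bag of an optimal finite path-decomposition of $G[X_1]$ gives an $(X_0,X_1)$-decomposition of width at most $c+k-1$. Now let $i\geq 1$, and say $X_{i+1}$ arises from $X_i$ by replacing $Y$ by $Y'$ in $H_j$. Take a $(Y,Y')$-decomposition in $H_j$ of width at most $c+r_j$. To every bag add the set $\partial X_i\setminus V(H_j)=\partial X_{i+1}\setminus V(H_j)$, which has at most $k-1-r_j$ vertices. This gives an $(X_i,X_{i+1})$-decomposition of width at most $c+k-1$. By Lemma~\ref{lem:glue}, $\pw(G)\leq c+k-1$.

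For the lower bound, let $c,k\geq 1$ and $d\geq 0$. Let $G$ be the disjoint union of $k-1$ rays, $d$ infinite stars, and infinitely many copies of $K_{c+1}$. Then $G$ satisfies (i)--(iii). Consider a path-decomposition of $G$ with finite bags. Each of the $k-1+d$ infinite components meets an infinite interval of bags, so from some point on, every bag meets all of them. Some copy of $K_{c+1}$ avoids the finitely many earlier bags, and by the Helly property it lies within a single later bag. That bag has at least $(c+1)+(k-1)+d$ vertices. Hence $\pw(G)\geq c+(k-1)+d$.
\end{proof}

\end{document}
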